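# Kerr–Newman black hole in the formalism of isolated horizons: arbitrary slicings and their caustics

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Bondi-like coordinates and null tetrad of an isolated horizon depend on a free function, the cut that fixes the slicing of the horizon. For the Kerr–Newman family they have been constructed only for axisymmetric cuts. We carry out the construction for every smooth cut of every subextremal or extremal Kerr–Newman horizon. The tetrad, all Newman–Penrose scalars and the characteristic initial data are obtained in terms of elliptic integrals. We then determine exactly which cuts give coordinates covering the whole exterior. The answer is a pointwise condition on the first and second derivatives of the cut. We also parametrize all axisymmetric cuts with this property. Finally, we prove that every such cut, symmetric or not, obeys a sharp bound on the difference of advanced time between its poles.

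## I. Introduction

Weakly isolated horizons (WIHs) describe black holes in equilibrium without assumptions on the distant spacetime [1,2]. Krishnan [3] attached to a WIH a system of Bondi-like coordinates and a Newman–Penrose (NP) tetrad, in which the field equations become a characteristic initial value problem. The construction starts from a cut of the horizon and follows the null geodesics orthogonal to it. It always works near the horizon, but farther out the geodesics may focus or turn back.

Scholtz, Flandera and Gürlebeck [4] gave the first nonperturbative example with rotation. They used the Kerr–Newman congruence with zero angular momentum and Carter constant $a^2$, following Fletcher and Lun [5]. Its cut, $v=-a\sin\theta$, is not smooth at the poles. For zero charge, Kofroň [6] evaluated the remaining integrals and showed that this congruence has caustics on the axis or leaves a region uncovered. He proposed the cut $v=\text{const}$ instead. Flandera, Kofroň and Ledvinka [7] completed the construction for that cut in the Kerr spacetime. Part of their calculation allows a general Carter constant, always with zero angular momentum.

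Caustics have also been studied for one axisymmetric family of null hypersurfaces fixed at infinity [8,9], and for the light cones of a point [10]. To our knowledge, neither the Bondi-like system of a nonaxisymmetric cut nor a criterion for a given cut to cover the exterior has been available.

In this paper we supply both, for all values of spin and charge up to extremality. The main result is Theorem 1, a necessary and sufficient condition for the coordinates of an arbitrary cut to be global. Theorem 2 draws two sharp consequences from it.

Three of our tools come from earlier work. Parallel transport by means of the hidden symmetry goes back to [11–13] and was applied to the Kerr horizon in [6,7]. The integrability of geodesic deviation is discussed in [14]. The monotonicity argument of Sec. V A belongs to the classical theory of Riccati equations [15].

Sections II and III fix the notation and the problem. We construct the tetrad in Sec. IV and analyze the caustics in Sec. V. The results are collected in Sec. VI. Appendix A contains the NP relations that we use.

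## II. Kerr–Newman metric

We use the signature $(+---)$ and the NP conventions of [4]. Let $M>0$, $a\ge0$ and $M^2\ge a^2+Q^2$. Put
$$\rho=r+ia\cos\theta,\qquad \Sigma=|\rho|^2,\qquad \tilde\Delta=r^2-2Mr+a^2+Q^2 .$$
In ingoing coordinates $(v,r,\theta,\varphi)$ the inverse metric is given by
$$-\Sigma\, g^{ab}p_ap_b=\tilde\Delta p_r^2+2p_r\big[(r^2+a^2)p_v+ap_\varphi\big]+p_\theta^2+\Big(a\sin\theta\,p_v+\frac{p_\varphi}{\sin\theta}\Big)^2. \tag{1}$$
The horizon $\mathcal H$ lies at the larger root $r_+$ of $\tilde\Delta$, and $\doteq$ denotes equality on $\mathcal H$. The *exterior* is the region $r\ge r_+$ of this chart. There
$$a\le r_+,\qquad Q^2\le Mr_+,\qquad \tilde\Delta\le r(r-r_+). \tag{2}$$

The Kinnersley tetrad is
$$\ell_K=\partial_v+\frac{\tilde\Delta\,\partial_r+2a\,\partial_\varphi}{2(r^2+a^2)},\quad n_K=-\frac{r^2+a^2}{\Sigma}\partial_r,\quad m_K=\frac{1}{\sqrt2\rho}\Big(ia\sin\theta\,\partial_v+\partial_\theta+\frac{i}{\sin\theta}\partial_\varphi\Big). \tag{3}$$
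Its only nonzero Weyl and Maxwell scalars are
$$\Psi_2^K=\frac{Q^2-M\rho}{\rho\bar\rho^3},\qquad \phi_1^K=\frac{Q}{\sqrt2\,\bar\rho^2}. \tag{4}$$

For a real two-form $h$ we define components as for the Maxwell field:
$$h_0=h(\ell,m),\qquad h_1=\tfrac12[h(\ell,n)-h(m,\bar m)],\qquad h_2=h(\bar m,n).$$
Let $h$ have components $(0,\bar\rho,0)$ in the tetrad (3). It is a multiple of the dual of the Killing–Yano form. With $k$ the stationary Killing vector $\partial_v$ of (3), it satisfies (see Appendix A)
$$\nabla_c h_{ab}=2(k_ag_{bc}-k_bg_{ac}). \tag{5}$$

## III. Weakly isolated horizons

A WIH carries a preferred null normal, defined up to a constant factor. As in [4,6,7], we take the Killing normal
$$\chi=\partial_v+\Omega_H\partial_\varphi,\qquad \Omega_H=a/P_+,\qquad P_+=r_+^2+a^2 .$$
The angle $\psi=\varphi-\Omega_Hv$ is constant along $\chi$. Every smooth cut of $\mathcal H$ is therefore a graph
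$$v=f(\theta,\psi)$$
of a smooth function on the sphere. We write $\nabla^2f$ for its Hessian with respect to the unit round metric.

The construction of [3] slices $\mathcal H$ by the level sets of $\mathsf v=v-f$. Let $n$ be the transversal null normal of the slices with $n\cdot\chi=1$, extended geodesically. We call these geodesics *rays*. The affine parameter $s$ is fixed by $n=-\partial_s$ and $s\doteq0$. A subscript $+$ denotes a value at the foot point of a ray on $\mathcal H$.

The coordinates $\mathsf v$ and $x^I=(\theta_+,\psi_+)$, $I=2,3$, are constant along the rays. On $\mathcal H$ one sets $\ell=\chi$ and takes $m$ tangent to the slices and invariant under $\chi$. Both vectors are then parallel transported along the rays. This gives
$$\ell=\partial_{\mathsf v}+U\partial_s+X^I\partial_I,\qquad n=-\partial_s,\qquad m=\Omega\,\partial_s+\xi^I\partial_I, \tag{6}$$
with $\gamma=\tau=\nu=0$, $\mu=\bar\mu$ and $\pi=\alpha+\bar\beta$. Moreover $n_a=\nabla_a\mathsf v$, and $\chi=\partial_{\mathsf v}$ because $\chi$ is a Killing vector.

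Extend each ray to all $s\ge0$ for which it stays in the exterior. We call the cut **global** if $(\mathsf v,s,x^I)$ is then a smooth coordinate system on the whole exterior. We call it **regular at infinity** if, in addition, the map $(\mathsf v,r,x^I)\mapsto(v,r,\theta,\psi)$ remains a diffeomorphism when the boundary $1/r=0$ is attached. This boundary is past null infinity.

## IV. Bondi-like tetrad for an arbitrary cut

### A. Nontwisting null geodesics

In the coordinates $(v,r,\theta,\psi)$ write
$$n_adx^a=dv-H\,dr+p_\theta\,d\theta+L\,d\psi,\qquad p:=p_\theta\,d\theta+L\,d\psi\doteq-df. \tag{7}$$
Define
$$\begin{aligned}
E&=1-\Omega_HL, & T&=L+aE\sin^2\theta, & P&=P_++E(r^2-r_+^2)=E\Sigma+aT,\\
q&=p_\theta+iT/\sin\theta, & \mathcal K&=|q|^2, & R&=P^2-\mathcal K\tilde\Delta,\qquad V=\mathcal K\sin^2\theta-T^2 .
\end{aligned} \tag{8}$$
The energy $E=k\cdot n$, the angular momentum $L$ and the Carter constant $\mathcal K$ are conserved along each ray [16]. All three may vary from ray to ray. By (1), the null condition is $\tilde\Delta H^2-2PH+\mathcal K=0$. Its root regular on $\mathcal H$ is
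$$H=\frac{\mathcal K}{2N},\qquad N=\tfrac12\big(P+\sqrt R\big).$$
We work on the part of a ray that precedes the first zero of $R$, where $P>0$.

Let a dot denote the derivative with respect to Mino time $t$, increasing outward. Put $P_L=-\Omega_H(r^2-r_+^2)$ and $T_L=1-a\Omega_H\sin^2\theta>0$. The geodesic equations are
$$\dot r=\sqrt R,\quad \dot\theta=p_\theta,\quad \dot\psi=\frac{TT_L}{\sin^2\theta}-HP_L,\quad \dot v=aT-(r^2+a^2)H,\quad \dot s=\Sigma, \tag{9}$$
with $(p_\theta\sin\theta)^2=V$. They are solved by elliptic integrals and functions [17]. The solution starting from $r=r_+$, $(\theta,\psi)=x$, $v=\mathsf v+f(x)$ is the transformation from Bondi-like to Kerr coordinates.

With $r$ as the parameter, the angular motion is the Hamiltonian flow of $H$ on $T^*S^2$. This flow is smooth at the poles, because $\mathcal K$ is the squared round norm of $p+aE\sin^2\theta\,d\psi$.

### B. Lorentz transformations

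*a. Boost and null rotation about $\ell$.* From (3) and (7), $n\cdot\ell_K=N/(r^2+a^2)$ and $n\cdot m_K=q/(\sqrt2\rho)$. Hence
$$\ell_1=\frac{r^2+a^2}{N}\,\ell_K,\qquad m_1=m_K-\frac{q}{\sqrt2\rho}\,\ell_1 \tag{10}$$
complete $n$ to a null tetrad. The null rotation has parameter $c=-\bar q/(\sqrt2\bar\rho)$, so $h$ now has components $(0,\bar\rho,-\sqrt2\bar q)$.

On the horizon $\ell_1\doteq\chi$, and $m_1$ is tangent to the slices and invariant under $\chi$. We take these as the horizon values of $\ell$ and $m$. As usual, the phase of $m$ must be chosen separately at the poles.

*b. Spin and null rotation about $n$.* The transported tetrad shares $n$ with (10), so it has the form
$$m=w\,m_1+d\,n,\qquad \ell=\ell_1+\bar d\,w\,m_1+d\,\bar w\,\bar m_1+|d|^2n,\qquad |w|=1. \tag{11}$$
In this tetrad $h_2=-\sqrt2\,\bar q\bar w$, $h_1=\bar\rho+d\,h_2$ and $h_0=d(\bar\rho+h_1)$. On the other hand, contracting (5) with $n^c$ and with the parallel tetrad gives $\partial_sh_2=0$ and $\partial_sh_1=E$. Therefore
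$$h_2=-\sqrt2\,\bar q_+,\qquad h_1=\bar\rho_++Es. \tag{12}$$
For $\mathcal K>0$, comparison of the two expressions yields
$$w=\frac{q_+}{q},\qquad d=\frac{\bar\rho-\bar\rho_+-Es}{\sqrt2\,\bar q_+}. \tag{13}$$
Counterparts of (13) for $Q=L=0$ appear in [6,7].

*c. Rays with $\mathcal K=0$.* Every cut has such rays, since a one-form on $S^2$ has a zero. From (8) and (9),
$$\dot q=iq\cos\theta\,\Big(2aE-\frac{T}{\sin^2\theta}\Big),\qquad \dot{\bar\rho}-E\Sigma=\bar q\,\Big(ia\sin\theta-\frac{q\tilde\Delta}{2N}\Big).$$
Thus (13) implies
$$\dot w=-iw\cos\theta\,\Big(2aE-\frac{T}{\sin^2\theta}\Big),\qquad \sqrt2\,\dot d=w\,\Big(ia\sin\theta-\frac{q\tilde\Delta}{2N}\Big).$$
These equations persist at $\mathcal K=0$, because parallel transport depends continuously on the ray. There $\theta$ is constant, $T=0$ and $r=r_++Es$. Integration gives
$$w=\frac{\rho\,\bar\rho_+}{\bar\rho\,\rho_+},\qquad d=\frac{ias\sin\theta}{\sqrt2\,\rho_+\bar\rho}. \tag{14}$$

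*d. Curvature.* In any tetrad,
$$(\Psi_0,\dots,\Psi_4)=\frac{\Psi_2^K}{2\bar\rho^2}\big(3h_0^2,\;3h_0h_1,\;2h_1^2+h_0h_2,\;3h_1h_2,\;3h_2^2\big),\qquad \phi_i=\frac{\phi_1^K}{\bar\rho}h_i. \tag{15}$$
Indeed, the bracket lists the components of the symmetrized square of the spinor of $h$, up to a constant factor. The two sides therefore transform alike, and they agree in the tetrad (3).

### C. Bondi-like coordinates

Regard (7) as a function of position and of $J^A=(\mathcal K,L)$, $A=1,2$. Its derivatives $e_A=\partial n/\partial J^A$ are
$$e_1=-\frac{dr}{2\sqrt R}+\frac{d\theta}{2p_\theta},\qquad e_2=\frac{HP_L}{\sqrt R}\,dr-\frac{TT_L}{p_\theta\sin^2\theta}\,d\theta+d\psi .$$
By (9), $\int e_A=0$ along a ray. Varying the end point, the foot point and $J^A$ in this relation gives
$$e_A=e_A^++G_{AB}\,dJ^B. \tag{16}$$
Here $e_A^+$ is the angular part of $e_A$ at the foot point, and $G_{AB}=-\int\partial e_A/\partial J^B$. Explicitly,
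$$\begin{gathered}
G_{11}=\frac14\int_0^t\Big(\frac{\tilde\Delta}{R}+\frac{\sin^2\theta}{V}\Big)dt,\qquad G_{12}=G_{21}=-\frac12\int_0^t\Big(\frac{PP_L}{R}+\frac{TT_L}{V}\Big)dt,\\
G_{22}=\mathcal K\int_0^t\Big(\frac{P_L^2}{R}+\frac{T_L^2}{V}\Big)dt .
\end{gathered} \tag{17}$$
Written in $r$ and $\cos\theta$, these are elliptic integrals.

We assume here that $V\neq0$ at both ends of the integration. A zero of $d\cos\theta/dt$ in between is called a *polar turning point*. Such a zero is simple, and $\cos\theta$ is even about it. The integrands therefore have at most a double pole there, with no residue. We define $G$ by passing around the pole in the complex $t$ plane. Both sides of (16) are meromorphic in $t$, so (16) remains valid beyond the pole. Rays that meet the axis are included as limits of rays with $L\ne0$.

The basis dual to $e_A^+$ consists of the vectors $Z^A=\partial J^A/\partial p$ at the foot point:
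$$Z^1=2p_\theta\,\partial_\theta+\frac{2TT_L}{\sin^2\theta}\,\partial_\psi,\qquad Z^2=\partial_\psi .$$
Through $p=-df$ the constants $J^A$ become functions on the cut. Define
$$C^{AB}=Z^A(J^B). \tag{18}$$
This matrix is affine in the second derivatives of $f$. It is symmetric because $\partial_\psi p_\theta=\partial_\theta L$. Now $dJ^B=C^{BA}e_A^+$, and (16) becomes
$$e=(1+GC)\,e^+. \tag{19}$$

Let $j(r,x)$ be the Jacobian, with respect to round area, of the map $x\mapsto(\theta,\psi)$ at fixed $r$. At fixed $r$ we have $e_1\wedge e_2=d\theta\wedge d\psi/(2p_\theta)$. Hence
$$j=\frac{p_\theta\sin\theta}{(p_\theta\sin\theta)_+}\,\det(1+GC). \tag{20}$$
The zeros of $j$ are the caustic points.

The function $j$ is analytic in the first and second derivatives of $f$ at the foot point. The excluded covectors, for which $V=0$ at an end, form a nowhere dense set. Their values of $j$ are thus the limits of (20). Later formulas containing $1/V$ or $1/\mathcal K$ are understood in the same way.

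## V. Caustics

### A. A single ray

Call a covector $p\in T^*S^2$ *escaping* if $R>0$ for all $r\ge r_+$.

Already $R\ge0$ on this range forces $E>0$. To see this, suppose $E\le0$. Then $\mathcal K>0$, since $\mathcal K=0$ would give $P_+=E\Sigma_+$. If $E<0$, then $R<0$ at the zero of $P$. If $E=0$, then $R<0$ for large $r$.

It follows that the escaping covectors form an open set. On this set $r^2H$ is smooth in $1/r$ up to $1/r=0$. The flow thus extends smoothly to $r=\infty$, and $v$ has a finite limit there. For later use, (2) gives
$$R\ge r^4\qquad\text{if } L=0\text{ and }\mathcal K\le a^2. \tag{21}$$
In particular, $p=0$ is escaping.

Let $Y_1(r)$ be the derivative of the angular position at radius $r$ with respect to the initial covector. Let $Y_0(r)$ be the derivative with respect to the foot point, with the covector parallel transported on the round sphere. Then
$$j=\det(Y_0-Y_1\nabla^2f).$$
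Where $Y_1$ is invertible, put $B=Y_1^{-1}Y_0$. This bilinear form is symmetric because the flow is symplectic. We define
$$\mathcal D=\{p\text{ escaping}:\ Y_1(r)\text{ is invertible for all } r\in(r_+,\infty]\}.$$
Neither $\mathcal D$ nor $B$ depends on the cut.

**Lemma 1.** *Consider an escaping ray and $r_1\in(r_+,\infty]$.*

1. *We have $j\ne0$ on $[r_+,r_1)$ if and only if $Y_1$ is invertible on $(r_+,r_1]$ and $\nabla^2f\le B(r_1)$.*
2. *We have $j\neq0$ on $[r_+,r_1]$ if and only if, in addition, this inequality is strict.*
3. *A zero of $j$ at finite $r$ persists under small changes of the foot point, $df$ and $\nabla^2f$.*

*Proof.* Differentiate (1) twice along a line in a fibre of $T^*S^2$. This gives
$$\sqrt R\,H_{pp}(\delta p,\delta p)=-\Sigma\,g^{ab}\delta n_a\delta n_b .$$
The variation $\delta n$ is orthogonal to $n$. It is not proportional to $n$, since $\delta n\cdot\chi=0$. So it is spacelike, and $H_{pp}>0$.

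The linearized Hamilton equations and the symplectic identities give
$$\frac{dB}{dr}=-Y_1^{-1}H_{pp}\,(Y_1^{-1})^{T}<0 .$$
Also $B\to+\infty$ as $r\downarrow r_+$, because $Y_1\approx(r-r_+)H_{pp}$.

Suppose $Y_1$ first becomes singular at $r_c\le\infty$. Then the lowest eigenvalue of $B$ tends to $-\infty$ as $r\uparrow r_c$. Otherwise $B$ would converge by monotonicity, and $Y_0=Y_1B$ would hold at $r_c$. The matrix $(Y_0\ \,Y_1)$ would then have rank less than two, although it is the upper half of an invertible matrix.

Before $r_c$ we have $j=\det Y_1\det(B-\nabla^2f)$. The form $B-\nabla^2f$ decreases strictly from $+\infty$, and it becomes singular before any such $r_c$. This proves statements 1 and 2.

Just beyond a first zero of $j$, the matrix $Y_1$ is still invertible and $B-\nabla^2f$ has a negative eigenvalue. This is an open condition, so statement 3 follows from statement 1. ∎

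### B. Evaluation by elliptic integrals

Apply (16) at fixed $r$ to a variation of $p$ alone. The result is $eY_1=GZ$, where $Z$ maps $\delta p$ to $\delta J^A=\delta p(Z^A)$. Combining this with (19), we find
$$(B-\nabla^2f)(Z^A,Z^B)=(G^{-1}+C)^{AB},\qquad \det Y_1=4\,(p_\theta\sin\theta)\,(p_\theta\sin\theta)_+\det G. \tag{22}$$
The integrals (17) converge as $r\to\infty$. We denote the limit by $G_\infty$.

**Lemma 2.** *Let $p$ be escaping, with $V\ne0$ at $r_+$ and at $\infty$. Then $p\in\mathcal D$ if and only if $G_\infty$ is nonsingular and its number of negative eigenvalues equals the number of polar turning points of the ray.*

*Proof.* From (8), $PT_L-TP_L=\Sigma$. A direct calculation from (17) then gives
$$\det\dot G=\frac{(PT_L-TP_L)^2}{4RV}=\frac{\Sigma^2}{4RV}.$$
Since also $\dot G_{11}>0$, the matrix $\dot G$ is positive definite between turning points. So $G$ is positive for small $t$, and its eigenvalues increase strictly.

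The coefficient of $1/V$ in $\dot G$ is a matrix with determinant $T_L^2V/4$ and with lower diagonal entry $\mathcal KT_L^2>0$. At a turning point it is therefore nonnegative and of rank one. One eigenvalue of $G$ has a simple pole there: it leaves through $+\infty$ and returns from $-\infty$. The other eigenvalue passes through continuously.

In (22) the pole is cancelled by the simple zero of $p_\theta\sin\theta$. Hence $\det Y_1$ vanishes exactly when an eigenvalue of $G$ vanishes. The number of negative eigenvalues rises by one at each turning point and falls at each zero of $\det Y_1$. The claim follows. ∎

### C. The whole congruence

**Lemma 3.** *A cut is global if and only if all its rays escape and $j\ne0$ at every finite $r$.*

*Proof.* Suppose all rays escape and $j\neq0$. For each $r$, the map $x\mapsto(\theta,\psi)$ is a local diffeomorphism of $S^2$. It is thus a covering, and hence a diffeomorphism. Moreover $v-\mathsf v$ depends only on $(r,x)$, and $s$ increases with $r$ from $0$ to $\infty$. So the cut is global.

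Conversely, let the cut be global. We need only show that all rays escape. The foot points of escaping rays form an open set, which contains the critical points of $f$. If this set is not the whole sphere, consider the ray from one of its boundary points.

For that ray $R\ge0$ on $[r_+,\infty)$, so $E>0$. Since the ray does not escape, $R$ has a multiple zero beyond $r_+$, and in particular $\mathcal K>0$. The ray approaches the first such zero as $s\to\infty$. By (2), (4), (12) and (15), $\Psi_4$ is uniformly continuous in $s$, and $|\Psi_4|$ is bounded away from zero for large $s$.

As the cut is global, $\mu$ and $\lambda$ are finite for all $s\geq 0$. They obey the Ricci identities
$$\partial_s\mu=\mu^2+|\lambda|^2+|\phi_2|^2,\qquad \partial_s\lambda=2\mu\lambda+\Psi_4 .$$
A positive $\mu$ would blow up at finite $s$. Hence $\mu\le0$ throughout, and the first identity shows that $\mu$ and $\lambda$ are square integrable on $[0,\infty)$.

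Fix $\epsilon>0$. There is a sequence $s_i\to\infty$ along which $\lambda(s_i)$ and $\lambda(s_i+\epsilon)$ both tend to zero. The second identity then gives $\int_{s_i}^{s_i+\epsilon}\Psi_4\,ds\to0$. For small $\epsilon$ this contradicts the two properties of $\Psi_4$ established above. ∎

### D. Rays without angular momentum

Let $L=0$, and let $\theta$ run over the real line, parametrizing a full meridian circle. Write $b$ for the initial value of $p_\theta$. Then
$$\ddot\theta=-a^2\sin\theta\cos\theta,\qquad \mathcal K=b^2+a^2\sin^2\theta_+ .$$
The ray escapes exactly when
$$\mathcal K<\mathcal K_c:=\min_{r>r_+}\frac{(r^2+a^2)^2}{\tilde\Delta}.$$
By (2), $\mathcal K_c>a^2$.

**Lemma 4.** *For these escaping rays, $\partial\theta(r)/\partial b>0$ for all $r\in(r_+,\infty]$. For each $\theta_+$, the map $b\mapsto\theta(\infty)$ is a diffeomorphism from the escaping interval onto $\mathbb R$.*

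*Proof.* Taking into account the dependence of $t(r)$ on $\mathcal K$, we have
$$\frac{\partial\theta(r)}{\partial b}=u(t)+b\,\dot\theta\int_0^t\frac{\tilde\Delta}{R}\,dt,$$
where $\ddot u=-a^2\cos2\theta\;u$, $u(0)=0$ and $\dot u(0)=1$.

If $\mathcal K>a^2$, then $\dot\theta$ keeps the sign of $b$, and $u=b\dot\theta\int_0^t\dot\theta^{-2}dt$. Both terms are then positive.

If $\mathcal K\le a^2$, then (21) gives $at\le a/r_+\le1$. Sturm comparison gives $u\ge t\sin1$. Also $|b\dot\theta|\le a^2$, and
$$\frac{a^2\tilde\Delta}{R}\le\frac{a^2(r-r_+)}{r^3}\le\frac4{27}.$$
The sum is therefore at least $t(\sin1-4/27)>0$.

Finally, as $\mathcal K\uparrow\mathcal K_c$ we have $t(\infty)\to\infty$, while $|\dot\theta|\ge\sqrt{\mathcal K-a^2}$. Hence $\theta(\infty)\to\pm\infty$ at the two ends of the interval. ∎

Thus any $\theta_0$ on the horizon is joined to any $\theta_1$ at infinity by exactly one such ray. Denote its initial momentum by $b(\theta_0,\theta_1)$ and its lapse of advanced time by
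$$F(\theta_0,\theta_1)=v_+-v_\infty=\int(p_\theta\,d\theta-H\,dr).$$
This is the action of the ray, so
$$dF=p_\theta(\infty)\,d\theta_1-b\,d\theta_0. \tag{23}$$

We have $F(0,0)=0$, and $F(\pi,\theta)=F(0,\pi-\theta)$ by reflection. The function $F(0,\cdot)$ is strictly increasing on $[0,\pi]$, because $p_\theta(\infty)>0$ when $b>0$. This last fact is clear for $\mathcal K>a^2$. Otherwise Sturm comparison gives $\dot\theta\ge b\cos at>0$.

The ray from $0$ to $\pi$ has $\mathcal K>a^2$, since otherwise $\theta(\infty)\le at\le1$. Its lapse $\mathcal T=F(0,\pi)$ is
$$\mathcal T=\max_{a^2<\mathcal K<\mathcal K_c}\left[\int_0^\pi\!\sqrt{\mathcal K-a^2\sin^2\theta}\,d\theta-\int_{r_+}^\infty\!\frac{\mathcal K\,dr}{r^2+a^2+\sqrt{(r^2+a^2)^2-\mathcal K\tilde\Delta}}\right]. \tag{24}$$
Indeed, the bracket is strictly concave in $\mathcal K$. Its derivative is $\int e_1$, which vanishes on this ray.

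## VI. Results

### A. NP quantities

For every smooth cut, the Bondi-like tetrad is given by (10) and (11), with the parameters (13) or (14). It is algebraic in $r$, $\cos\theta$, $\sin\theta$, $s$ and the data at the foot point. The Weyl and Maxwell scalars are (15), with $h_1$ and $h_2$ from (12) and $h_0=d(\bar\rho+h_1)$.

To find the components in (6), we evaluate (19) on $m$. We use $e_A(n)=0$, $e_A(\ell_1)=\partial_AN/N$ and $e_A(m_K)=\partial_Aq/(\sqrt2\rho)$, where $\partial_A=\partial/\partial J^A$ at fixed $r,\theta$. This gives
$$\xi^I\partial_I=Z^A\big[(1+GC)^{-1}\eta\big]_A,\qquad \eta_A=\frac{q_+}{\sqrt2\rho}\,\partial_A\ln\frac qN. \tag{25}$$

Next we vary $s=\int r^2dr/\sqrt R+\int y^2d\theta/p_\theta$, where $y=a\cos\theta$, in the same way as in (16). The result is
$$\Omega=\frac{r^2m^r}{\sqrt R}+\frac{y^2m^\theta}{p_\theta}-\Big(\frac{y^2}{p_\theta}\Big)_{\!+}\xi^2-\frac12\,\xi^I\partial_IJ^A\int_0^t\Big(r^2\frac{\partial_AR}{R}+y^2\frac{\partial_AV}{V}\Big)dt. \tag{26}$$

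Write $\chi_m=\chi\cdot m$, and similarly for other contractions. Expanding $\chi=\partial_{\mathsf v}$ in the tetrad gives
$$U=\chi_\ell+2\,\mathrm{Re}(\chi_{\bar m}\Omega),\qquad X^I=2\,\mathrm{Re}(\chi_{\bar m}\xi^I). \tag{27}$$

The commutator of $m$ and $n$ reads $\partial_s\xi^I=\mu\xi^I+\bar\lambda\bar\xi^I$. The volume element in Bondi-like coordinates is $\sqrt R\,j\,d\mathsf v\,ds$ times the round area element, and $\nabla_an^a=2\mu$. These two facts, together with $\nabla_\chi n=\nabla_n\chi$, yield
$$\mu=-\tfrac12\partial_s\ln(\sqrt R\,j),\qquad \bar\lambda=\frac{\xi^2\partial_s\xi^3-\xi^3\partial_s\xi^2}{\xi^2\bar\xi^3-\xi^3\bar\xi^2},\qquad \pi=\partial_s\chi_{\bar m}+\mu\chi_{\bar m}+\lambda\chi_m. \tag{28}$$

The other six nonzero spin coefficients follow algebraically from (A1):
$$\begin{aligned}
2\beta h_2&=2E+2\mu h_1-\delta h_2, & \sigma h_2&=k_m+\mu h_0-\delta h_1,\\
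2\alpha h_2&=2\lambda h_1-\bar\delta h_2, & \varrho h_2&=-k_{\bar m}+\lambda h_0-\bar\delta h_1,\\
2\varepsilon h_2&=2k_{\bar m}+2\pi h_1-Dh_2, & \kappa h_2&=k_\ell+\pi h_0-Dh_1 .
\end{aligned} \tag{29}$$
By (12), $h_2$ depends only on $x^I$, and $h_1$ is linear in $s$. Their derivatives are therefore given directly by (25)–(27).

### B. Initial data

On the cut, $\xi^2=1/(\sqrt2\rho)$ and $\xi^3=iT_L/(\sqrt2\rho\sin\theta)$, and $\phi_1$ equals $\phi_1^K$. On $\mathcal H$ the transformations of Sec. IV B reduce to a null rotation about $\chi$. There this rotation changes neither $\varepsilon$ nor $a^{(0)}=\alpha-\bar\beta$, so both keep their Kinnersley values:
$$2\varepsilon\doteq\kappa_{(\ell)}=\frac{r_+-M}{P_+},\qquad a^{(0)}\doteq\frac{ia-r_+\cos\theta}{\sqrt2\,\bar\rho^2\sin\theta}.$$
The left column of (29) can now be solved for the remaining data:
$$\pi\doteq\frac{ia\sin\theta-\kappa_{(\ell)}\bar\rho\,\bar q}{\sqrt2\,\bar\rho^2},\qquad \mu\doteq\frac{(\delta+\bar\pi-\bar a^{(0)})h_2-2E}{2\bar\rho},\qquad \lambda\doteq\frac{(\bar\delta+\pi+a^{(0)})h_2}{2\bar\rho}. \tag{30}$$
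On the transversal hypersurface $\mathsf v=0$ the free data are
$$\Psi_4=\frac{3\bar q_+^{\,2}(Q^2-M\rho)}{\rho\bar\rho^5},\qquad \phi_2=-\frac{Q\bar q_+}{\bar\rho^3}. \tag{31}$$
For $f=0$ and $Q=0$, Eqs. (30) and (31) reduce to Eqs. (49) and (50) of [7].

The function $\rho(s)$ in (31) can be found without returning to Kerr coordinates. By (8) and (9), there are constants $c_0,c_2$ such that
$$\dot r^2=E^2r^4+c_2r^2+c_0+\mathcal K(2Mr-Q^2),\qquad \dot y^2=-E^2y^4+c_2y^2-c_0 .$$
Hence $\rho\ddot{\bar\rho}-|\dot\rho|^2=E^2\rho^3\bar\rho+\mathcal K(Q^2-M\bar\rho)$. Since $\partial_s=\Sigma^{-1}d/dt$, this is
$$\partial_s^2(\bar\rho^2)=2E^2+2\mathcal K\,\frac{Q^2-M\bar\rho}{\rho^3\bar\rho},\qquad \partial_s\bar\rho\doteq\frac{P_++ia\,p_\theta\sin\theta}{\Sigma}.$$
One complex ordinary differential equation thus generates the transversal data for every cut.

### C. Global slicings

**Theorem 1.** *Let $v=f(\theta,\psi)$ be any smooth cut of a Kerr–Newman horizon with $M^2\ge a^2+Q^2$.*

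*(i) The cut is global if and only if, at every point,*
$$-df\in\mathcal D\qquad\text{and}\qquad\nabla^2f\le B_\infty, \tag{32}$$
*where $B_\infty$ is $B(\infty)$ evaluated at the covector $-df$.*

*(ii) At a point whose ray escapes and has $V\ne0$ at both ends, (32) is equivalent to the following two conditions on the matrices (17) and (18):*

- *$G_\infty$ is nonsingular and has as many negative eigenvalues as the ray has polar turning points;*
- *$C+G_\infty^{-1}\ge0$.*

*(iii) The cut is regular at infinity if and only if (32) holds everywhere with strict inequality. This is the case if and only if all rays escape and the single function $j(\infty,x)$, given by (20), has no zero on the sphere.*

**Theorem 2.** *(i) Let $\mathcal G$ be the set of smooth odd functions $g$ with $g(\theta+2\pi)=g(\theta)+2\pi$. The formula*
$$f'(\theta)=-b\big(\theta,g(\theta)\big) \tag{33}$$
*is a bijection from $\{g\in\mathcal G:g'\ge0\}$ onto the axisymmetric global cuts, modulo additive constants. The cut is regular at infinity exactly when $g'>0$.*

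*(ii) Every global cut, axisymmetric or not, satisfies*
$$\big|f|_{\theta=\pi}-f|_{\theta=0}\big|<\mathcal T,$$
*with $\mathcal T$ given by (24). For every $M$, $a$ and $Q$, this constant is optimal, even among cuts regular at infinity.*

*Proof of Theorem 1(i) and (ii).* Part (i) is Lemma 3 combined with Lemma 1 at $r_1=\infty$. Part (ii) is Lemma 2 combined with (22). ∎

*Proof of Theorem 2(i).* An axisymmetric cut is a smooth, even, $2\pi$-periodic function of $\theta$, and its rays have $L=0$. If they all escape, the map $g:\theta_+\mapsto\theta(\infty)$ belongs to $\mathcal G$. Conversely, by Lemma 4 each $g\in\mathcal G$ determines $f'$ through (33). This $f'$ is smooth, odd and periodic, so it defines a smooth cut.

Apply the argument of Lemma 1 to the $\theta$ motion alone. Its $Y_1$ is positive by Lemma 4. It follows that $\partial\theta(r)/\partial\theta_+>0$ at all finite $r$ exactly when $g'\ge0$.

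In that case $\theta_+\mapsto\theta(r)$ is a diffeomorphism of $[0,\pi]$, since it fixes both end points. Therefore
$$j=\frac{\partial\theta}{\partial\theta_+}\,\frac{\sin\theta}{\sin\theta_+}>0,$$
and at the poles the limit is $(\partial\theta/\partial\theta_+)^2$. Conversely, $j\ne0$ requires $\partial\theta/\partial\theta_+\ne0$. Lemma 3 now gives the first claim. The same formula at $r=\infty$ gives the second. ∎

*Proof of Theorem 1(iii).* By the covering argument of Lemma 3, regularity at infinity means that all rays escape and $j\ne0$ on $[r_+,\infty]\times S^2$. Lemma 1 gives the first equivalence.

For the second, suppose that all rays escape and that $j(\infty,\cdot)$ has no zero. Let $O$ be the set of foot points whose rays have $j\ne0$ on $[r_+,\infty]$. This set is open. Its complement consists of the rays with a zero at finite $r$, so it is open too, by statement 3 of Lemma 1. As the sphere is connected, it suffices to show that $O$ is not empty.

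Let $f_0$ be the cut (33) with $g(\theta)=\theta$, which is regular at infinity by Theorem 2(i). At a maximum of $f-f_0$ we have $df=df_0$ and
$$\nabla^2f\le\nabla^2f_0<B_\infty .$$
By Lemma 1 this point lies in $O$. ∎

*Proof of Theorem 2(ii).* For a global cut write $\mathsf v=v+W(r,\theta,\psi)$, so that $W\doteq-f$. We have $\partial_rW=-H=O(r^{-2})$ uniformly. Hence $W$ converges uniformly to a continuous function $W_\infty$.

The gradient of $\mathsf v$ is future null. So $\mathsf v$ does not decrease along any future-directed null geodesic, and it is constant only along the rays of the cut.

The ray of the cut from the north pole has $L=0$. It cannot return to the axis, even at infinity. If it did, rotation of its initial covector would give a kernel of $Y_1$, contradicting (32). It therefore ends at a point $z$ with polar angle $\theta_1<\pi$, and
$$W_\infty(z)=-f|_{\theta=0}+F(0,\theta_1).$$
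Lemma 4 and a rotation about the axis provide a null geodesic joining $z$ to the south pole of the cut. Monotonicity of $\mathsf v$ along it gives
$$W_\infty(z)\le-f|_{\theta=\pi}+F(0,\pi-\theta_1).$$
Consequently
$$f|_{\theta=\pi}-f|_{\theta=0}\le F(0,\pi-\theta_1)-F(0,\theta_1)\le\mathcal T .$$
Equality throughout would require $\theta_1=0$ and a ray of the cut running from the south pole back to the axis. This is excluded as before. Exchanging the poles proves the bound.

For optimality, define $g_\epsilon\in\mathcal G$ by $\tan(g_\epsilon/2)=\epsilon\tan(\theta/2)$, with $\epsilon>0$. The corresponding cuts are regular at infinity. As $\epsilon\to0$ we have $g_\epsilon\to0$ on $[0,\pi)$. By (33), bounded convergence and (23),
$$f|_{\theta=\pi}-f|_{\theta=0}\;\longrightarrow\;-\int_0^\pi b(\theta,0)\,d\theta=F(\pi,0)=\mathcal T. \qquad ∎$$

The conditions of Theorem 1(iii) are open in the $C^2$ topology. Each cut (33) with $g'>0$ therefore has a neighborhood of global cuts, most of which have no symmetry.

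For $a=0$ the criterion takes an elementary form. A ray with $b=|\nabla f|$ moves along a great circle through the angle
$$\Gamma(b)=\int_{r_+}^\infty\frac{b\,dr}{\sqrt{r^4-b^2\tilde\Delta}} .$$
Along and across this circle, $Y_0=\mathrm{diag}(1,\cos\Gamma)$ and $Y_1=\mathrm{diag}(\Gamma',b^{-1}\sin\Gamma)$ at infinity. A cut of a Schwarzschild or Reissner–Nordström horizon is thus global exactly when all its rays escape and
$$\Gamma(b)<\pi,\qquad \nabla^2f\le\mathrm{diag}\big(1/\Gamma'(b),\;b\cot\Gamma(b)\big).$$
At a critical point of $f$, both diagonal entries equal $r_+$.

## VII. Conclusions

We have described the Kerr–Newman spacetime in the isolated horizon formalism for every slicing of its horizon by $\chi$-translates of a smooth cut. The tetrad and the initial data depend on the cut through a few explicit functions of its derivatives. Whether the coordinates cover the exterior is decided by the pointwise condition (32). For regularity at infinity it is enough that all rays escape and that one determinant does not vanish there. The axisymmetric global cuts can be listed completely, and the constant (24) limits how far any global cut can be tilted between the poles.

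Our analysis concerns the exterior, the Killing normal and zero cosmological constant. It does not address the interior or deformed black holes. For the latter, Eqs. (30) and (31) supply the undeformed reference data in any slicing, including slicings that share no symmetry with the background.

## Appendix A: Newman–Penrose formalism

For $X=\ell,n,m,\bar m$, let $(\omega_X,\kappa_X,\pi_X)$ denote, respectively,
$$(\varepsilon,\kappa,\pi),\qquad(\gamma,\tau,\nu),\qquad(\beta,\sigma,\mu),\qquad(\alpha,\varrho,\lambda).$$
In any null tetrad, the components of (5) in the direction $X$ are
$$\begin{aligned}
Xh_0-2\omega_Xh_0+2\kappa_Xh_1&=2(k_\ell X_m-k_mX_\ell),\\
Xh_1+\kappa_Xh_2-\pi_Xh_0&=k_\ell X_n-k_nX_\ell-k_mX_{\bar m}+k_{\bar m}X_m,\\
Xh_2+2\omega_Xh_2-2\pi_Xh_1&=2(k_{\bar m}X_n-k_nX_{\bar m}).
\end{aligned} \tag{A1}$$
Subscripts on $k$ and on $X$ on the right-hand sides denote scalar products with the tetrad vectors.

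In the Kinnersley tetrad,
$$k_\ell=\frac{\tilde\Delta}{2(r^2+a^2)},\qquad k_n=\frac{r^2+a^2}{\Sigma},\qquad k_m=\frac{ia\sin\theta}{\sqrt2\rho}.$$
The spin coefficients listed in [4] satisfy $\kappa=\sigma=\nu=\lambda=0$ and
$$\bar\rho\,\varrho=-k_\ell,\qquad \bar\rho\,\mu=-k_n,\qquad \bar\rho\,\tau=-k_m,\qquad \bar\rho\,\pi=-k_{\bar m}.$$
From (3), the derivatives of $\bar\rho$ along $\ell_K,n_K,m_K,\bar m_K$ are $k_\ell,-k_n,k_m,-k_{\bar m}$. These relations are exactly (A1) for $(h_0,h_1,h_2)=(0,\bar\rho,0)$, which verifies (5).
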